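\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\CC}{\mathbb C}\newcommand{\RR}{\mathbb R}\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\fs}{\mathfrak s}\newcommand{\fh}{\mathfrak h}
\newcommand{\Cl}{\CC l}
\newcommand{\K}{\operatorname{K}}\newcommand{\KK}{\operatorname{KK}}
\newcommand{\KR}{\operatorname{KR}}\newcommand{\KKR}{\operatorname{KKR}}
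\newcommand{\Ad}{\operatorname{Ad}}\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\spin}{\operatorname{Spin}}
\newcommand{\g}{\gamma}

\title[Thom isomorphism without an invariant metric]{The Thom isomorphism in twisted groupoid $\K$-theory without an invariant metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Thom isomorphism in the twisted $\K$-theory of locally compact groupoids for equivariant vector bundles with no invariant metric. We prove it, as an equivariant $\KK$-equivalence, for real bundles of rank at most $2$ and complex bundles of rank at most $3$. Both bounds are sharp. For connected algebraic structure groups we give a necessary and sufficient condition for a Thom class to induce isomorphisms for all full crossed products. For reduced crossed products with arbitrary coefficients, the Thom isomorphism in all ranks is shown to be equivalent to the Baum--Connes conjecture with coefficients for the groups $SL_n(\RR)$.
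\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kasparov's form of Bott periodicity~\cite{K1} says that $C_0(\RR^n)$ is $O(n)$-equivariantly $\KK$-equivalent to a Clifford algebra. Working in an extension of Le Gall's theory~\cite{LG}, Moutuou~\cite{M} pulled this equivalence back along frame bundles and obtained a Thom isomorphism
\begin{equation}\label{eq:thom}
\KR^*_{\pi^*\cA}\big((V\rtimes\cG)^\bullet\big)\cong \KR^*_{\cA+\Cl(V)}(\cG^\bullet).
\end{equation}
Here $\cG$ is a locally compact groupoid with involution, $\cA$ is a twist, and $\pi:V\to X$ is an equivariant vector bundle which has an \emph{invariant Euclidean metric} and an involution of constant type. This extends theorems of Donovan--Karoubi~\cite{DK} and Carey--Wang~\cite{CW}. The later versions in~\cite{BCV,Go,BG} also have orthogonal structure groups. For a proper groupoid an invariant metric always exists. In general it is a strong restriction, which already excludes the action of $SL_n(\ZZ)$ on $\RR^n$.

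Some cases without a metric are known. Hilsum and Skandalis~\cite{HS} treat almost isometric actions. Kasparov's $\g$-element~\cite{K2} lifts the Bott equivalence from $O(n)$ to $GL_n(\RR)$, but only on the direct summand cut out by $\g$. This gives a Thom isomorphism whenever $\g$ acts as the identity, and says nothing about the complementary summand. In the presence of property (T) that summand is non-zero for full crossed products. For reduced crossed products its vanishing is the Baum--Connes conjecture.

In this article we drop the metric and analyse the complementary summand. The main observation is that on this summand the role of the Thom class is taken over by \emph{restriction to the zero section}, or more generally to the subspaces fixed by subgroups with property (T). Combining the two kinds of maps gives Thom isomorphisms in cases where the Baum--Connes conjecture is not known. Comparing their degrees and twists gives the obstructions.

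Section~\ref{s:prel} fixes conventions, and Section~\ref{s:funct} reduces questions about groupoids to questions about the structure group. In Section~\ref{s:cliff} we define the twist $\Cl(V)$ and a Thom class for every equivariant vector bundle. Section~\ref{s:bott} proves Bott periodicity for non-unitary representations, and Section~\ref{s:thom} deduces the Thom isomorphisms. We obtain~\eqref{eq:thom}, with no assumption on the type of the involution, whenever the structure group has no non-compact simple factor with property (T), in particular in rank at most $2$. This part is a short consequence of Kasparov's methods and contains Moutuou's theorem. Beyond it, we prove (Theorem~\ref{t:main}) that for every \emph{complex} bundle of rank at most $3$
\[
\KR^*_{\pi^*\cA}\big((V\rtimes\cG)^\bullet\big)\cong \KR^*_{\cA}(\cG^\bullet).
\]
This applies, for example, to $SL_3(\ZZ[i])$ acting on $\CC^3$. These isomorphisms come from equivariant $\KKR$-equivalences, which do not exist in general in real rank $3$ or in complex rank $4$.

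We then find the exact hypothesis, in complex $\K$-theory (Theorem~\ref{t:class}). Let $G$ be a connected algebraic group, $E$ a representation and $\cT$ a twist of $G$. A class in $\KK^G(C_0(E),\cT)$ which induces isomorphisms for the full crossed products of all groupoids with structure group $G$ exists if and only if the following holds. For each connected semisimple subgroup $H$ with property (T) and without compact factors, the fixed subspace $E^H$ is $G$-invariant and its Clifford algebra represents $\cT$, in a sense made precise in Theorem~\ref{t:bott}. Under this condition the Thom isomorphism also holds for reduced crossed products.

The statement one would most like is~\eqref{eq:thom} for every bundle, and we do not decide it. We show that it is false for full crossed products (Proposition~\ref{p:rank3}), and false as a $\KK$-equivalence of reduced crossed products (Corollary~\ref{c:skandalis}). In Section~\ref{s:bc} we identify what remains (Theorem~\ref{t:bc}). With arbitrary coefficient algebras, the two sides of~\eqref{eq:thom} are always isomorphic, even just as abstract groups, \emph{if and only if} all the groups $SL_n(\RR)$ satisfy the Baum--Connes conjecture with coefficients. With twists alone, \eqref{eq:thom} for all bundles already implies the conjecture for $SL_n(\ZZ)$. Counterexamples to the Baum--Connes conjecture have been announced for certain finitely generated groups~\cite{O}, but to our knowledge the two cases just mentioned are open~\cite{P,V}.

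Several tools are borrowed. The passage from orbits to a whole representation follows Chabert, Echterhoff and Nest~\cite{CEN}. The use of Kazhdan projections as obstructions is familiar from~\cite{S,HLS}. The auxiliary twist in Section~\ref{s:bc} is the simplest case of the twists of Freed, Hopkins and Teleman~\cite{FHT}. We have not found Theorems~\ref{t:main}(b), \ref{t:class} or~\ref{t:bc} in the literature.

\section{Preliminaries and conventions}\label{s:prel}

\noindent 2.1. Groupoids are second countable, locally compact and Hausdorff, and have a Haar system. The unit space of $\cG$ is $X$. C$^*$-algebras are separable and $\ZZ_2$-graded, and $\otimes$ is the graded tensor product. In statements about $\KR$ and $\KKR$ all objects are \emph{Real}, that is, they carry compatible involutions as in~\cite{K1,M}. In statements about $\K$ and $\KK$ they carry none. The second setting is contained in the first, by taking two copies exchanged by the involution. We write $\rtimes_m$ and $\rtimes_r$ for the full and reduced crossed products, and $\rtimes$ when either may be used.

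A \emph{twist} of $\cG$ is a locally trivial bundle of graded elementary C$^*$-algebras with an action of $\cG$. We identify bundles of algebras with their algebras of sections, and put $\KR^{-*}_\cA(\cG^\bullet)=\KR_*(\cA\rtimes_r\cG)$. Twists are added by tensor product. A \emph{vector bundle over $\cG$} is a real vector bundle $\pi:V\to X$ of constant rank with a linear action of $\cG$. We write $V\rtimes\cG$ for the action groupoid, which is the groupoid occurring in the proof of the Thom isomorphism in~\cite{M}. Thus $\pi^*A\rtimes(V\rtimes\cG)=(A\otimes_XC_0(V))\rtimes\cG$ for a $\cG$-algebra $A$.

\medskip
\noindent 2.2. The letter $G$ denotes a Lie group with finitely many components. Such groups are exact. The involution of $G$ is trivial, except that $GL_m(\CC)$ carries complex conjugation. We call $G$ \emph{algebraic} if it is an open subgroup of the real points of a linear algebraic group over $\RR$. Representations of algebraic groups on finite-dimensional real vector spaces are assumed algebraic.

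Let $\fs(G)$ be the largest semisimple quotient without compact factors of the Lie algebra of $G$. A simple factor of $\fs(G)$ is a \emph{Kazhdan factor} if it is not isomorphic to any $\mathfrak{so}(m,1)$ or $\mathfrak{su}(m,1)$. These are the factors whose groups have property (T)~\cite{BHV}. A \emph{Kazhdan subgroup} of a connected algebraic group $G$ is a connected semisimple subgroup $H$ all of whose simple factors are non-compact and have property (T). The trivial subgroup is allowed. We write $N_H$ for the normal subgroup generated by $H$. The groups $H$ and $N_H$ are connected and have perfect Lie algebras, so they are closed. We write $K_H\subset G$ for the preimage of a maximal compact subgroup of $G/N_H$.

\medskip
\noindent 2.3. We use the following properties of Kasparov's idempotent $\g_G\in\KKR^G(\CC,\CC)$. Like every element of this ring, it commutes with all equivariant $\KKR$-classes.
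\begin{itemize}
\item[($\g1$)] Let $q:G\to\bar G$ be surjective, and let $K'$ be the preimage of a maximal compact subgroup of $\bar G$. If two $G$-algebras $D,D'$ are $\KKR^{K'}$-equivalent, there are $\alpha\in\KKR^G(D,D')$ and $\beta\in\KKR^G(D',D)$ whose products in both orders are given by $q^*\g_{\bar G}$. They are obtained by inducing the equivalence to $G$ and composing with the dual Dirac and Dirac elements of $G/K'$~\cite[\S5]{K2}.
\item[($\g2$)] If $f:G\to G'$ has amenable kernel and closed image, then $f^*\g_{G'}=\g_G$. Also $\g_{G\times G'}=\g_G\otimes\g_{G'}$~\cite[\S5]{K2}.
\item[($\g3$)] If $G$ has the Haagerup property, then $\g_G=1$ in $\KK^G(\CC,\CC)$~\cite{HK}.
\item[($\g4$)] $G$ satisfies the Baum--Connes conjecture with coefficients in $B$ if and only if $(1-\g_G)\K_*(B\rtimes_rG)=0$. The same holds for closed subgroups, with the restriction of $\g_G$; see~\cite{CE} and~\cite[\S3]{CEN}.
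\end{itemize}
Allowing graded coefficients does not strengthen the conjecture. Indeed, the $\K$-theory of a graded algebra $C$ is naturally that of the ungraded algebra $(C\otimes C_0(\RR))\rtimes\ZZ_2$, where $\ZZ_2$ acts by the grading and by the sign.

For a closed subgroup $M\subset G$ and $x\in\KK^G(\CC,\CC)$, the class $x\cdot1_{C_0(G/M)}$ is induced from $x|_M$. Green's Morita equivalence between $(B\otimes C_0(G/M))\rtimes G$ and $B\rtimes M$ is natural for $\KK^G$-classes in $B$~\cite{K2,CE}.

The next lemma is the usual descent argument from complex to Real $\K$-theory (cf.~\cite{Ka}).

\begin{lem}\label{l:real}
If an idempotent $e\in\KKR^G(D,D)$ acts as zero on $\KK^G_*(D',D)$, then it acts as zero on $\KKR^G_*(D',D)$. In particular, $e=0$ if its image in $\KK^G(D,D)$ is zero.
\end{lem}

\begin{proof}
Let $\RR^{0,1}$ be the line with the involution $-1$ and the trivial action. The exact sequence of the pair $(\RR^{0,1},\{0\})$ shows that the kernel of the forgetful map $\KKR^G_*(D',D)\to\KK^G_*(D',D)$ consists of the multiples of $\eta\in KO_1(\mathrm{pt})$. So every $x=ex$ has the form $\eta y$ with $y=ey$. Applying this three times gives $x=0$, because $\eta^3=0$.
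\end{proof}

\begin{lem}\label{l:gamma}
\begin{itemize}
\item[(a)] If $G$ has no Kazhdan factor, then $\g_G=1$ in $\KKR^G(\CC,\CC)$.
\item[(b)] Let $G$ be connected, and let $q_i:G\to\bar S_i$, $1\le i\le r$, be the projections onto the adjoint groups of its Kazhdan factors. Then $\g_G=\g_1\cdots\g_r$ in $\KK^G(\CC,\CC)$, where $\g_i=q_i^*\g_{\bar S_i}$.
\end{itemize}
\end{lem}

\begin{proof}
The homomorphism $G\to\Aut(\fs(G))$ has amenable kernel and open image. The adjoint groups of $\mathfrak{so}(m,1)$ and $\mathfrak{su}(m,1)$ have the Haagerup property, and so do finite extensions of their finite products. Now apply ($\g2$), ($\g3$) and Lemma~\ref{l:real}.
\end{proof}

\section{Functoriality in the structure group}\label{s:funct}

A \emph{principal $G$-bundle over $\cG$} is a principal bundle $p:P\to X$ with an action of $\cG$ commuting with $G$. For a $G$-algebra $D$ let $D_P$ be the $\cG$-algebra of sections of $P\times_GD$. The bundle $P$ is a generalised morphism from $\cG$ to $G$, so it gives maps
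\[
P^*:\KKR^G(D,D')\longrightarrow\KKR_\cG(D_P,D'_P)
\]
which preserve Kasparov products~\cite{LG,M}. A vector bundle has \emph{structure group $G$} if it is of the form $V=P\times_GE$ for a representation $E$ of $G$. Then $C_0(V)=C_0(E)_P$.

For a $\cG$-algebra $A$, define the $G$-algebra
\[
B(P,A)=p^*A\rtimes(P\rtimes\cG).
\]
It is understood that all crossed products in one formula are full, or all are reduced.

\begin{pro}\label{p:reduce}
Let $B=B(P,A)$. For every nuclear $G$-algebra $D$ there is a Morita equivalence
\[
(A\otimes_XD_P)\rtimes\cG\ \sim\ (B\otimes D)\rtimes G .
\]
For $\theta\in\KKR^G(D,D')$, it identifies the descent of $1_A\otimes_XP^*\theta$ with the descent of $1_B\otimes\theta$.
\end{pro}

\begin{proof}
Let $\mathcal P=P\rtimes(\cG\times G)$. As $G$ acts freely and properly on $P$ with quotient $X$, the projection $\mathcal P\to\cG$ is a Morita equivalence. It pulls $A\otimes_XD_P$ back to $p^*A\otimes D$. It pulls $P^*\theta$ back to the class obtained from $\theta$ through the other projection $\mathcal P\to G$. By the equivalence theorem for full and reduced crossed products~\cite{MW,SW}, $(A\otimes_XD_P)\rtimes\cG$ is Morita equivalent to $(p^*A\otimes D)\rtimes\mathcal P$, and descent commutes with this equivalence~\cite{LG}.

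Now form the crossed product by $\mathcal P$ in two stages, first by $\cG$ and then by $G$. Since $\cG$ acts trivially on $D$ and on a cycle representing $\theta$, the first stage gives $B\otimes D$ and $1_B\otimes\theta$. All these constructions respect gradings and involutions.
\end{proof}

\begin{rem}\label{r:B}
If $\cG=G=P$, then $B(P,A)$ is $G$-equivariantly Morita equivalent to $A$. If $M\subset G$ is closed, the restriction of $B(P,A)$ to $M$ is again an algebra of this form. It is associated with the principal $M$-bundle $P\to P/M$ over $(P/M)\rtimes\cG$ and the pull-back of $A$.
\end{rem}

We next adapt an argument from~\cite[\S3]{CEN}. Let $G$ be algebraic, $E$ a representation, $B$ a $G$-algebra and $e\in\KK^G(\CC,\CC)$ an idempotent. Let $-\otimes_\nu C$ be the maximal tensor product with a C$^*$-algebra $C$, or the minimal one if $C$ is exact. We take $C=\CC$ everywhere except in Section~\ref{s:bc}. For invariant locally closed subsets $Z\subset E$ put
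\[
F(Z)=e\cdot\K_*\big(((B\otimes C_0(Z))\rtimes G)\otimes_\nu C\big).
\]

\begin{lem}\label{l:orbits}
Let $E'\subset E$ be an invariant subspace. Suppose that $e|_{G_v}$ acts as zero on $\K_*((B\rtimes G_v)\otimes_\nu C)$ for the stabiliser $G_v$ of every $v\in E\setminus E'$. Then restriction $F(E)\to F(E')$ is an isomorphism.
\end{lem}

\begin{proof}
Since $G$ is exact, $F$ has a long exact sequence for each decomposition into an open and a closed invariant set. The boundary maps commute with $e$, because they are built from equivariant homomorphisms between mapping cones. Moreover, $F$ turns increasing unions of open sets and decreasing intersections of closed sets into direct limits. By Green's theorem and the hypothesis, $F$ vanishes on every orbit in $E\setminus E'$. We must show that $F(E\setminus E')=0$.

First let $f:Z\to\RR$ be continuous and invariant, and suppose that $F$ vanishes on its fibres. Let $J$ be a compact interval and $0\neq x\in F(f^{-1}J)$. By the Mayer--Vietoris sequence, $x$ stays non-zero over one half of $J$. Repeating this and passing to the limit, $x$ stays non-zero on some fibre, which is impossible. Hence $F$ vanishes over compact intervals, then over bounded open intervals, and so $F(Z)=0$. By induction on $d$, the same conclusion holds for maps $Z\to\RR^d$.

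Now let $Z\subset E\setminus E'$ be the set of real points of an invariant locally closed subvariety. We prove $F(Z)=0$ by induction on the dimension of that subvariety. By Rosenlicht's theorem~\cite{R}, it contains an invariant dense open subset with an invariant regular map to an affine space, defined over $\RR$, whose non-empty fibres are orbits of the complexified group. Let $Z_0$ be the set of real points of this open subset. The real points of a complex orbit form finitely many $G$-orbits, each open in their union. So $F$ vanishes on the fibres of a continuous invariant map $Z_0\to\RR^d$, and $F(Z_0)=0$. By induction $F(Z\setminus Z_0)=0$, and therefore $F(Z)=0$.
\end{proof}

\section{Twisting by Clifford bundles without a metric}\label{s:cliff}

For a Euclidean space $E$, let $\Cl(E)$ be the complexified Clifford algebra with $v^2=-|v|^2$ and $v^*=-v$. Put $\Cl_n=\Cl(\RR^n)$, with the Real structure fixing $\RR^n$. With this sign convention, $C_0(\RR^n)$ and $\Cl_n$ are $\KKR^{O(n)}$-equivalent. Likewise $C_0(\CC^m)$ and $\CC$ are $\KKR^{U(m)}$-equivalent, where $\CC^m$ and $U(m)$ carry complex conjugation~\cite[\S5]{K1}.

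Write $L=GL_n(\RR)=L^+\rtimes\langle\epsilon\rangle$, where $L^+$ is the identity component and $\epsilon\in O(n)$ is a reflection. Let $\tilde L^+$ be the double cover of $L^+$ which extends $\spin(n)\to SO(n)$. Conjugation by $\epsilon$ lifts to an involution of $\tilde L^+$ which agrees on $\spin(n)$ with the automorphism $\epsilon$ of $\Cl_n$. Put $\tilde L=\tilde L^+\rtimes\langle\epsilon\rangle$. Let $\lambda$ be its regular representation on the space $\cH_n$ of $L^2$-functions which are odd under the central element $-1$. Define
\[
\cC_n=\Cl_n\otimes\cK(\cH_n),\qquad (s,\epsilon^i)\ \text{acting by}\ \epsilon^i\otimes\Ad\lambda(s,\epsilon^i).
\]
This action factors through $L$, so $\cC_n$ is a Real twist of $L$.

\begin{lem}\label{l:cliff}
The algebra $\cC_n$ is $O(n)$-equivariantly Morita equivalent to $\Cl_n$ with its natural action.
\end{lem}

\begin{proof}
For $s\in\spin(n)$, let $(s,\epsilon^i)$ act on the imprimitivity bimodule $\Cl_n\otimes\cH_n$ by
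\[
a\otimes\xi\longmapsto\epsilon^i(a)s^{-1}\otimes\lambda(s,\epsilon^i)\xi .
\]
This is a group action in which $-1$ acts trivially, so it is an action of $O(n)$. On the left it is compatible with the action on $\cC_n$. On the right it is compatible with $b\mapsto s\epsilon^i(b)s^{-1}$, which is the natural action on $\Cl_n$.
\end{proof}

By ($\g1$) we obtain $\alpha_n\in\KKR^L(C_0(\RR^n),\cC_n)$ and $\beta_n\in\KKR^L(\cC_n,C_0(\RR^n))$ whose products in both orders are given by $\g_L$.

\begin{df}
Let $V$ be a vector bundle of rank $n$ over $\cG$, with involution $\tau$. Give its frame bundle $P$ the involution $\varphi\mapsto\tau\circ\varphi$. The \emph{Clifford twist} and the \emph{Thom class} of $V$ are
\[
\Cl(V)=(\cC_n)_P,\qquad\alpha_V=P^*\alpha_n\in\KKR_\cG(C_0(V),\Cl(V)).
\]
\end{df}

The involution of $P$ commutes with $L$. This is why $L$ can be given the trivial involution, and why no assumption on the type of $\tau$ is needed. If $V$ has an invariant metric, Lemma~\ref{l:cliff} shows that $\Cl(V)$ is Morita equivalent to the usual Clifford bundle.

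\section{Bott periodicity for non-unitary representations}\label{s:bott}

\begin{thm}\label{t:c3}
For $m\le3$, the algebras $C_0(\CC^m)$ and $\CC$ are $\KKR^{GL_m(\CC)}$-equivalent.
\end{thm}

\begin{proof}
Put $G=GL_m(\CC)$, $E=\CC^m$ and $\g=\g_G$. By ($\g1$) there is $\alpha\in\KKR^G(C_0(E),\CC)$ which is invertible on the summands cut out by $\g$. Let $\mathrm{ev}:C_0(E)\to\CC$ be evaluation at $0$. We show that
\[
\theta=\g\,\alpha+(1-\g)[\mathrm{ev}]
\]
is invertible.

We have $E\setminus\{0\}=G/M$ with $M=GL_{m-1}(\CC)\ltimes\CC^{m-1}$. As $m\le3$, the group $M$ has no Kazhdan factor. So $\g|_M=1$, and $(1-\g)1_{C_0(E\setminus\{0\})}=0$.

Next, $\mathrm{ev}$ has an equivariant completely positive contractive section after tensoring with $\cK(L^2G)$. To see this, choose a conjugation-invariant $\chi\in C_c(E,[0,1])$ with $\chi(0)=1$. Let $\chi_v$ be the operator of multiplication by $g\mapsto\chi(g^{-1}v)$ on $L^2G$. The map $v\mapsto\chi_v$ is equivariant and strongly continuous. It equals $1$ at $v=0$ and tends strongly to $0$ at infinity. So $T\mapsto(v\mapsto\chi_vT\chi_v)$ is such a section.

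The extension $0\to C_0(E\setminus\{0\})\to C_0(E)\to\CC\to0$ therefore gives a long exact sequence in $\KKR^G_*(D,-)$ for every $D$~\cite{BS}. It follows that $\mathrm{ev}$ induces an isomorphism between the summands cut out by $1-\g$. Hence $\theta$ induces an isomorphism $\KKR^G(D,C_0(E))\to\KKR^G(D,\CC)$ for every $D$, and so it is invertible.
\end{proof}

We now give the general criterion, in complex $\K$-theory. If $E^H$ is $G$-invariant, then $N_H$ acts trivially on it. In that case $K_H$ acts on $E^H$ through a compact group, so $\Cl(E^H)$ is a $K_H$-algebra.

\begin{thm}\label{t:bott}
Let $G$ be a connected algebraic group, $E$ a representation and $\cT$ a twist of $G$. The following are equivalent.
\begin{itemize}
\item[(i)] Some $\theta\in\KK^G(C_0(E),\cT)$ induces isomorphisms
\[
\K_*((B\otimes C_0(E))\rtimes G)\longrightarrow\K_*((B\otimes\cT)\rtimes G)
\]
for all $G$-algebras $B$ and for both crossed products.
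\item[(ii)] Some $\theta\in\KK^G(C_0(E),\cT)$ is injective on $\K_*((C\otimes C_0(E))\rtimes_mH)$ for every Kazhdan subgroup $H$ and every commutative algebra $C$ with trivial action.
\item[(iii)] For every Kazhdan subgroup $H$, the subspace $E^H$ is $G$-invariant, and $\cT$ is $K_H$-equivariantly Morita equivalent to $\Cl(E^H)$.
\end{itemize}
\end{thm}

\begin{proof}
(i)$\Rightarrow$(ii). Take $B=C\otimes C_0(G/H)$.

\smallskip
(ii)$\Rightarrow$(iii). Since $G$ is connected, $\cT$ is determined up to Morita equivalence by a parity $j$ and a central extension $\hat G$ of $G$ by $\TT$. The class $\theta$ is represented by a Fredholm module $(\cH,\varphi,U,T)$ of parity $j$ over $C_0(E)$. Here $\varphi$ is non-degenerate, and $U$ is a unitary representation of $\hat G$ in which $z\in\TT$ acts as $z$.

Fix a Kazhdan subgroup $H$ with Lie algebra $\fh$. Let $\mathsf p\in C^*(H)$ be its Kazhdan projection, which acts in every representation as the projection onto the invariant vectors. As $\fh$ has no compact factor, it is spanned by neutral elements $a$ of $\mathfrak{sl}_2$-triples. Such an element is diagonalisable over $\RR$ in every finite-dimensional representation.

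\emph{Step 1: a direct summand.} By Poincar\'e recurrence, a finite measure on $E$ which is invariant under $\exp(\RR a)$ is carried by the kernel of $a$. So every finite $H$-invariant measure is carried by $E^H$. Apply this to the spectral measures of invariant vectors in covariant representations. It shows that $f\mathsf p\in C_0(E)\rtimes_mH$ depends only on the restriction of $f\in C_0(E)$ to $E^H$, and that $f\mathsf p=\mathsf pf$. We obtain a homomorphism
\[
\iota:C_0(E^H)\longrightarrow C_0(E)\rtimes_mH,\qquad f|_{E^H}\longmapsto f\mathsf p .
\]
It has a left inverse, given by restriction to $E^H$ and the trivial representation of $H$. By (ii), the product $x$ of $[\iota]$ with the descent of $\theta|_H$ is injective on $\K_*(C\otimes C_0(E^H))$ for all commutative $C$. In particular $x\ne0$.

\emph{Step 2: computation of $x$.} Let $\hat H\subset\hat G$ be the preimage of $H$. Let $C^*_-(\hat H)$ be the quotient of $C^*(\hat H)$ in which $z\in\TT$ acts as $\bar z$, and let $u$ be the canonical representation of $\hat H$ in its multiplier algebra. Up to Morita equivalence, the descent of $\theta|_H$ is represented by $T\otimes1$ on $\cH\otimes C^*_-(\hat H)$, with $H$ acting by $U\otimes u$.

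Let $\sigma$ be an irreducible representation of $C^*_-(\hat H)$. A non-zero invariant vector of $U\otimes\sigma$ is a Hilbert--Schmidt intertwiner, so it can exist only if $\sigma$ is finite-dimensional. As $H$ has no non-trivial homomorphism to a compact Lie group, $\sigma$ is then a character. Since $x\neq0$, we have $(U\otimes u)(\mathsf p)\ne0$, so such a character exists. Its kernel is a lift of $H$ to $\hat G$, which we identify with $H$.

Now $C^*_-(\hat H)=C^*(H)$. The same argument gives $(U\otimes u)(\mathsf p)=Q\otimes\mathsf p$, where $Q$ is the projection onto $\cH^H$. Therefore
\[
x=\theta^H\otimes[\mathsf p],\qquad
\theta^H=[Q\cH,\ Q\varphi,\ QTQ]\in\KK_j(C_0(E^H),\CC).
\]
It follows that $\theta^H$ is injective on $\K_*(C\otimes C_0(E^H))$ for all commutative $C$. Taking $C=\CC$ gives $j\equiv\dim E^H\pmod 2$, so the last $\KK$-group is $\ZZ$. Taking for $C$ the functions on Moore spaces shows that no prime divides $\theta^H$. Hence $\theta^H=\pm1$.

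\emph{Step 3: invariance of $E^H$.} Choose a neutral element $a\in\fh$ with non-zero component in each simple factor. By Mautner's lemma, $\cH^H$ is fixed by $\exp Y$ for every eigenvector $Y$ of $\operatorname{ad}a$ in the Lie algebra of $\hat G$ with non-zero eigenvalue. These vectors generate a subalgebra which is normalised by the kernel of $\operatorname{ad}a$, and is therefore an ideal. It meets every simple factor of $\fh$, so it contains $\fh$. Thus the closed normal subgroup $\hat N\subset\hat G$ generated by $H$ acts trivially on $\cH^H$, and $\cH^H=\cH^{\hat N}$ is $\hat G$-invariant.

By Step 1, the representation $Q\varphi$ is therefore carried by $W=\bigcap_{g\in G}gE^H$. If $W\ne E^H$, the restriction $C_0(E^H)\to C_0(W)$ is null-homotopic, as one sees by translating $W$ to infinity. This would give $\theta^H=0$. So $E^H=W$ is $G$-invariant.

\emph{Step 4: the twist.} Since $\cH^H\ne0$, we have $\hat N\cap\TT=\{1\}$, and $\hat N$ maps isomorphically onto $N_H$. So the restriction of $\hat G$ to $K_H$ is inflated from a central extension of the compact connected group $K_H/N_H$. The cycle $\theta^H$ is equivariant for this extension.

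By Bott periodicity for compact groups, $\theta^H$ corresponds to a virtual projective representation $\rho_+-\rho_-$ of $K_H/N_H$. Its central extension is the difference between those of $\cT$ and $\Cl(E^H)$, and its dimension is $\pm1$. The character $\det\rho_+/\det\rho_-$ has weight $\pm1$ on $\TT$, so it splits this difference. The parities agree by Step 2. Hence $\cT$ and $\Cl(E^H)$ are Morita equivalent over $K_H$.

\smallskip
(iii)$\Rightarrow$(i). Let $S_1,\dots,S_r$ be the simple factors of a Levi subgroup of $G$ which correspond to the Kazhdan factors. Let $q_i$ and $\g_i$ be as in Lemma~\ref{l:gamma}. For $I\subset\{1,\dots,r\}$ put
\[
H_I=\prod_{i\in I}S_i,\qquad E_I=E^{H_I},\qquad
e_I=\prod_{i\in I}(1-\g_i)\prod_{i\notin I}\g_i .
\]
The $e_I$ are orthogonal idempotents with sum $1$, and the $E_I$ are $G$-invariant.

We claim that $e_I|_{G_v}=0$ for $v\notin E_I$. Let $H$ be the product of the non-compact simple factors with property (T) of a Levi subgroup of $G_v$. Then $v\in E^H$, so by (iii) $v$ is fixed by $N_H$.

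If $q_i(H)\ne1$, then $N_H\supset S_i$. Indeed, the image of $S_i$ in $G/N_H$ is then semisimple and contained in the radical, hence trivial. Since $v\notin E_I$, there is thus an $i\in I$ with $q_i(H)=1$. The group $q_i(G_v)$ is closed, being the image of an algebraic group, and it has no Kazhdan factor. By ($\g2$) and Lemma~\ref{l:gamma}(a), $\g_i|_{G_v}=1$. This proves the claim.

By Lemma~\ref{l:orbits}, the restriction $r_I:C_0(E)\to C_0(E_I)$ induces isomorphisms between the summands cut out by $e_I$, for every $B$ and for both crossed products.

By (iii) and Bott periodicity for the compact group $K_{H_I}/N_{H_I}$, the algebras $C_0(E_I)$ and $\cT$ are $\KK^{K_{H_I}}$-equivalent. Apply ($\g1$) to $G\to G/N_{H_I}$. By Lemma~\ref{l:gamma}(b), the $\g$-element of this quotient inflates to $\prod_{i\notin I}\g_i$. So we get $\alpha_I\in\KK^G(C_0(E_I),\cT)$ which is invertible on the summands cut out by $e_I$. The class
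\[
\theta=\sum_Ie_I\,[r_I]\otimes_{C_0(E_I)}\alpha_I
\]
satisfies (i).
\end{proof}

\section{Thom isomorphism in twisted groupoid $\K$-theory}\label{s:thom}

\begin{thm}\label{t:main}
Let $\pi:V\to X$ be a vector bundle over a Real groupoid $\cG$, and let $\cA$ be a twist.
\begin{itemize}
\item[(a)] Suppose that $V$ has a structure group without Kazhdan factors. This is the case if $V$ has an invariant filtration each of whose subquotients has rank at most $2$, or has an invariant conformal structure of Euclidean or Lorentzian signature. Then $\alpha_V$ is a $\KKR_\cG$-equivalence, and
\[
\KR^*_{\pi^*\cA}\big((V\rtimes\cG)^\bullet\big)\cong\KR^*_{\cA+\Cl(V)}(\cG^\bullet).
\]
\item[(b)] Suppose that $V$ is a complex vector bundle of rank at most $3$, with a complex-linear action and an antilinear involution. Then $C_0(V)$ and $C_0(X)$ are $\KKR_\cG$-equivalent, and
\[
\KR^*_{\pi^*\cA}\big((V\rtimes\cG)^\bullet\big)\cong\KR^*_{\cA}(\cG^\bullet).
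\]
\end{itemize}
These isomorphisms come from $\KKR$-equivalences of crossed products. They also hold for full crossed products, and with any $\cG$-algebra in place of $\cA$.
\end{thm}

\begin{proof}
(a) Let $V=P\times_GE$, with $f:G\to GL(E)$ the representation. The closure of $f(G)$ has finitely many components and has the same derived Lie algebra as $f(G)$, so it has no Kazhdan factor. By ($\g2$) and Lemma~\ref{l:gamma}(a), $f^*\g_L=1$. Hence $f^*\alpha_n$ is invertible, and so is $\alpha_V=P^*f^*\alpha_n$.

For a filtration as in the statement, the adapted frames form a principal bundle for a block triangular group. Its diagonal blocks are $GL_1(\RR)$, $GL_2(\RR)$, $\RR_{>0}\times O(k)$ or $\RR_{>0}\times O(k,1)$, so it has no Kazhdan factor.

(b) Pull back the equivalence of Theorem~\ref{t:c3} along the bundle of complex frames. This bundle carries the involution $\bar\varphi(t)=\tau(\varphi(\bar t))$.

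In both cases, tensor the equivalence with the coefficient algebra and apply descent.
\end{proof}

\begin{thm}\label{t:class}
Let $G$ be a connected algebraic group, $E$ a representation and $\cT$ a twist of $G$. The following are equivalent.
\begin{itemize}
\item[(1)] There is $\theta\in\KK^G(C_0(E),\cT)$ such that, for every groupoid $\cG$, every bundle $V=P\times_GE$ over $\cG$ and every $\cG$-algebra $A$, the class $P^*\theta$ induces an isomorphism
\[
\K_*\big(\pi^*A\rtimes_m(V\rtimes\cG)\big)\cong\K_*\big((A\otimes_X\cT_P)\rtimes_m\cG\big).
\]
\item[(2)] For every Kazhdan subgroup $H\subset G$, the subspace $E^H$ is $G$-invariant, and $\cT$ is $K_H$-equivariantly Morita equivalent to $\Cl(E^H)$.
\end{itemize}
If they hold, $\theta$ can be chosen to induce isomorphisms for reduced crossed products too. In particular $\K^*_{\pi^*\cA}((V\rtimes\cG)^\bullet)\cong\K^*_{\cA+\cT_P}(\cG^\bullet)$ for all twists $\cA$.
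\end{thm}

\begin{proof}
If (2) holds, apply Theorem~\ref{t:bott}(i) with $B=B(P,A)$ and use Proposition~\ref{p:reduce}. If (1) holds, the case $\cG=H$, $P=G$, $A=C$ gives condition (ii) of Theorem~\ref{t:bott}.
\end{proof}

\begin{ex}
Condition (2) holds with $\cT=\CC$ in the following cases. In each of them $K_H$ preserves a complex structure on $E^H$, so that $\Cl(E^H)$ is Morita trivial.
\begin{itemize}
\item Every rational representation of $GL_3(\CC)$. A non-trivial Kazhdan subalgebra spans $\mathfrak{sl}_3(\CC)$ over $\CC$, so its fixed subspace is that of $SL_3(\CC)$. This covers, for instance, all symmetric powers of a complex bundle of rank $3$.
\item The representation $\RR^4$ of $Sp_4(\RR)$, that is, all symplectic bundles of rank $4$. The only non-trivial Kazhdan subgroup is $Sp_4(\RR)$.
\item The representation $\RR^3\oplus(\RR^3)^*$ of $GL_3^+(\RR)$. The only non-trivial Kazhdan subgroup is $SL_3(\RR)$.
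\end{itemize}
\end{ex}

\begin{ex}
Condition (2) fails for \emph{every} twist in the following cases.
\begin{itemize}
\item $SL_3(\RR)$ acting on $\RR^3$. The subgroups $\{1\}$ and $SL_3(\RR)$ require opposite parities.
\item $GL_4(\CC)$ acting on $\CC^4$. The line fixed by $SL_3(\CC)$ is not invariant.
\item $Sp_6(\RR)$ acting on $\RR^6$. The plane fixed by $Sp_4(\RR)$ is not invariant.
\end{itemize}
In these cases $C_0(E)$ is not $\KK^G$-equivalent to any twist. So the rank bounds $2$ and $3$ in Theorem~\ref{t:main} are sharp.
\end{ex}

In real rank $3$ even the abstract groups can differ.

\begin{pro}\label{p:rank3}
Let $\cG=SL_3(\RR)\times\ZZ$ act on $V=\RR^3$, with the generator of $\ZZ$ acting by $-1$. Then $\K_0(C_0(V)\rtimes_m\cG)$ has an element of infinite order, while $\K_*(\Cl(V)\rtimes_m\cG)$ is annihilated by $4$.
\end{pro}

\begin{proof}
By Step 1 in the proof of Theorem~\ref{t:bott}, the Kazhdan projection of $SL_3(\RR)$ cuts out a direct summand $C^*(\ZZ)$ of $C_0(V)\rtimes_m\cG$. This proves the first claim.

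The generator of $\ZZ$ acts on $\cC_3$ by $\epsilon\otimes\Ad\lambda(z)$, where $z\in\tilde L$ lifts $-1$. The preimage of $SL_3(\RR)$ in $\tilde L$ is connected, so it commutes with $z$. Thus $\Ad\lambda(z)$ is implemented by a unitary multiplier of $\cC_3\rtimes_mSL_3(\RR)$. The reflection $\epsilon$ represents $-1$ in $\KK(\Cl_3,\Cl_3)$. So the generator acts by $-1$ on $\K_*(\cC_3\rtimes_mSL_3(\RR))$, and the Pimsner--Voiculescu sequence gives the second claim.
\end{proof}

\section{Thom isomorphism and the Baum--Connes conjecture}\label{s:bc}

We now construct bundles for which one side of~\eqref{eq:thom} vanishes and the other contains the obstruction to the Baum--Connes conjecture. Let $SO(3)$ act on $M_2=M_2(\CC)$ by conjugation through $SU(2)$, and on $S^3\subset\RR^3\oplus\RR$ by rotations.

\begin{lem}\label{l:sphere}
There is a twist $\cD$ of $S^3\rtimes SO(3)$ such that $\cD\rtimes SO(3)$ is $\KK$-equivalent to $\CC$ up to a degree shift, while $(\cD\otimes M_2)\rtimes SO(3)$ is $\KK$-contractible.
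\end{lem}

\begin{proof}
Let $\cD_0$ be obtained from trivial twists on the two hemispheres by clutching with the equivariant complex line bundle $TS^2$ on the equator. Let $z$ be the basic character of the maximal torus of $SU(2)$, and put $u=z+z^{-1}$. Then $R(SO(3))=\ZZ[u^2]$ and $\K^0_{SO(3)}(S^2)=\ZZ[z^{\pm2}]$.

By the Mayer--Vietoris sequence, the $\K$-theory of $\cD_0\rtimes SO(3)$ consists of the kernel and cokernel of
\[
\ZZ[u^2]\oplus\ZZ[u^2]\longrightarrow\ZZ[z^{\pm2}],\qquad(a,b)\longmapsto a-z^2b .
\]
This map is bijective, since $\{1,z^2\}$ is a basis of $\ZZ[z^{\pm2}]$ over $\ZZ[u^2]$.

For $\cD_0\otimes M_2$ we must use instead the representations on which $-1\in SU(2)$ acts by $-1$. The same formula then gives a map $u\ZZ[u^2]\oplus u\ZZ[u^2]\to z\ZZ[z^{\pm2}]$. It is injective with image $u\ZZ[z^{\pm2}]$, so its cokernel is $\ZZ[z^{\pm2}]/(1+z^2)\cong\ZZ$.

Both crossed products are of type I, so they satisfy the universal coefficient theorem. As $M_2\otimes M_2$ is equivariantly Morita trivial, $\cD=\cD_0\otimes M_2$ has the required properties.
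\end{proof}

Let $G$ be algebraic, with $\fs=\fs(G)\ne0$. Let $W$ be a representation of $\Aut(\fs)$ of \emph{odd} dimension in which $\fs$ annihilates no non-zero vector.

Such a $W$ always exists. Let $m$ be the number of positive roots of $\fs_\CC$, and let $\rho$ be their half sum. Consider the span in $\Lambda^m\fs_\CC$ of the lines $\Lambda^m\mathfrak n$, where $\mathfrak n$ runs over the nilradicals of the Borel subalgebras. This span is the irreducible module of highest weight $2\rho$, and Weyl's formula gives its dimension as $3^m$. It is invariant under all automorphisms and under complex conjugation, so we may take its real points.

Given a principal $G$-bundle $P$ over $\cG$ and a $\cG$-algebra $A$, put
\begin{gather*}
G'=G\times SO(3),\qquad\cG'=\cG\times(S^3\rtimes SO(3)),\qquad P'=P\times(S^3\times SO(3)),\\
A'=A\otimes\cD,\qquad E=W\otimes\RR^3,\qquad V=P'\times_{G'}E .
\end{gather*}
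Write $B=B(P,A)$ and $B'=B(P',A')$. By Remark~\ref{r:B}, $B'$ is $G'$-equivariantly Morita equivalent to $B\otimes\cD$. Note that $A'$ is a twist if $A$ is. We use the tensor products $\otimes_\nu C$ of Section~\ref{s:funct}.

\begin{pro}\label{p:test}
\begin{itemize}
\item[(a)] The algebra $(A'\otimes\Cl(V))\rtimes_r\cG'$ is $\KK$-contractible.
\item[(b)] If $M\subset G'$ is the stabiliser of a non-zero vector of $E$, then $\fs(M)$ is isomorphic to a proper subalgebra of $\fs$.
\item[(c)] Suppose that $(1-\g_M)\K_*((B'\rtimes_rM)\otimes_\nu C)=0$ for all these stabilisers. Then $(1-\g_G)\K_*((B\rtimes_rG)\otimes_\nu C)$ is, up to a degree shift, a direct summand of $\K_*\big((\pi^*A'\rtimes_r(V\rtimes\cG'))\otimes_\nu C\big)$.
\end{itemize}
\end{pro}

\begin{proof}
(a) Put $n=\dim E$. Since $\dim W$ is odd, $SO(3)\to GL(E)$ lifts to a homomorphism $SU(2)\to\tilde L$ sending $-1$ to $-1$. As $SU(2)$ is connected, its image commutes with the double cover $\tilde G$ of $G$ pulled back from $\tilde L$.

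Let $\cT$ be the algebra $\cC_n$ with the given action of $G$ and the trivial action of $SO(3)$. Consider two representations of $\tilde G\times SU(2)$: the given one on $\cH_n$, and the one on $\cH_n\otimes\CC^2$ in which $SU(2)$ acts only on $\CC^2$. In both of them, each of the two central elements $-1$ acts by $-1$. Hence $\Cl_n\otimes\cK(\cH_n\otimes\CC^2,\cH_n)$ is a $G'$-equivariant Morita equivalence between $\cC_n$ and $\cT\otimes M_2$.

By Proposition~\ref{p:reduce}, the algebra in (a) is therefore Morita equivalent to
\[
\big((B\otimes\cT)\rtimes_rG\big)\otimes\big((\cD\otimes M_2)\rtimes SO(3)\big).
\]
The second factor is $\KK$-contractible by Lemma~\ref{l:sphere}.

(b) Realise $\fs(M)$ inside a Levi subalgebra of the Lie algebra of $M$. It has no compact factor, so it maps injectively to $\fs(G')=\fs$ and trivially to $\mathfrak{so}(3)$. If it mapped onto $\fs$, then $\fs$ would annihilate a non-zero vector of $W\otimes\RR^3$, contrary to the choice of $W$.

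(c) By ($\g2$), $\g_{G'}$ is inflated from $\g_G$ and restricts to $\g_M$. By Proposition~\ref{p:reduce}, the last group in (c) has the direct summand
\[
(1-\g_{G'})\K_*\big(((B'\otimes C_0(E))\rtimes_rG')\otimes_\nu C\big).
\]
Lemma~\ref{l:orbits} with $E'=0$ identifies it with $(1-\g_{G'})\K_*((B'\rtimes_rG')\otimes_\nu C)$. Finally, $B'\rtimes_rG'$ is Morita equivalent to $(B\rtimes_rG)\otimes(\cD\rtimes SO(3))$, and Lemma~\ref{l:sphere} applies.
\end{proof}

\begin{cor}\label{c:skandalis}
There are a groupoid $\cG'$, a twist $\cA'$ and a vector bundle $V$ over $\cG'$ such that $(\cA'\otimes\Cl(V))\rtimes_r\cG'$ is $\KK$-contractible and $\pi^*\cA'\rtimes_r(V\rtimes\cG')$ is not.
\end{cor}

\begin{proof}
Let $G=Sp(2,1)$, and let $W$ be the adjoint representation, of dimension $21$. Let $\cG=\Gamma$ be a cocompact lattice, $P=G$ and $A=\CC$. Then $B\rtimes_rG$ is Morita equivalent to the exact algebra $C=C^*_r(\Gamma)$.

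Skandalis~\cite[\S4]{S} showed that $C\otimes_{\max}C\to C\otimes_{\min}C$ is not an isomorphism in $\K$-theory. It is an isomorphism on the summands cut out by $\g_G$, because the descent of $\g_G$ factors through a nuclear algebra. Hence $(1-\g_G)\K_*(C\otimes_\nu C)\ne0$ for at least one of the two tensor products.

A Kazhdan factor of real rank one has dimension at least $21$. So by Proposition~\ref{p:test}(b) the stabilisers $M$ have no Kazhdan factor, and $\g_M=1$. Parts (a) and (c) of that proposition now give the result.
\end{proof}

\begin{thm}\label{t:bc}
Let the word \emph{coefficient} mean, throughout, either an arbitrary $\cG$-algebra or a twist. In each of these two cases the following are equivalent.
\begin{itemize}
\item[(i)] For every Real groupoid $\cG$, every vector bundle $V$ and every coefficient $A$, the Thom class $\alpha_V$ induces an isomorphism
\[
\KR_*\big(\pi^*A\rtimes_r(V\rtimes\cG)\big)\cong\KR_*\big((A\otimes_X\Cl(V))\rtimes_r\cG\big).
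\]
\item[(ii)] In complex $\K$-theory, for all $\cG$, $V$ and $A$, the left-hand side vanishes whenever the right-hand side does.
\item[(iii)] Every algebraic group $G$ satisfies the Baum--Connes conjecture for all the algebras $B(P,A)$, where $P$ is a principal $G$-bundle over a groupoid and $A$ is a coefficient.
\end{itemize}
For arbitrary $\cG$-algebras, \textup{(iii)} is equivalent to the Baum--Connes conjecture with coefficients for all the groups $SL_n(\RR)$. For twists, \textup{(iii)} implies the conjecture with commutative coefficients for every closed subgroup of $GL_n(\RR)$.
\end{thm}

\begin{proof}
(iii)$\Rightarrow$(i). Let $P$ be the frame bundle of $V$ and $B=B(P,A)$. By Proposition~\ref{p:reduce}, it suffices to show that $\g_L$ acts as the identity on the $\KR$-theory of $(B\otimes C_0(\RR^n))\rtimes_rL$ and of $(B\otimes\cC_n)\rtimes_rL$. We have
\[
B\otimes C_0(\RR^n)=B(\pi^*P,\pi^*A),\qquad B\otimes\cC_n=B(P,A\otimes_X\Cl(V)),
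\]
the first being taken over $V\rtimes\cG$. By (iii) and ($\g4$), $\g_L$ acts as the identity in complex $\K$-theory. By Lemma~\ref{l:real} it does so in $\KR$-theory.

(i)$\Rightarrow$(ii) is clear.

(ii)$\Rightarrow$(iii). Suppose that (iii) fails, and choose a counterexample $(G,\cG,P,A)$ with $\dim\fs(G)$ minimal. By Lemma~\ref{l:gamma}(a), $\fs(G)\ne0$. Form $\cG'$, $A'$ and $V$ as above.

Let $M\subset G'$ be the stabiliser of a non-zero vector of $E$. It is algebraic, and $\dim\fs(M)<\dim\fs(G)$ by Proposition~\ref{p:test}(b). By Remark~\ref{r:B}, the restriction of $B'$ to $M$ is one of the algebras in (iii). Minimality gives $(1-\g_M)\K_*(B'\rtimes_rM)=0$.

By Proposition~\ref{p:test}(c) with $C=\CC$, the left-hand side in (ii) for $(\cG',V,A')$ contains the non-zero group $(1-\g_G)\K_*(B\rtimes_rG)$. By Proposition~\ref{p:test}(a), the right-hand side vanishes. This contradicts (ii).

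For arbitrary $\cG$-algebras, every $G$-algebra is Morita equivalent to some $B(P,A)$ by Remark~\ref{r:B}. Every algebraic group is a closed subgroup of some $SL_n(\RR)$, and the conjecture with coefficients passes to closed subgroups~\cite{CE}. This proves the first of the two final assertions.

For the second, let $\Gamma\subset L$ be closed and let $Y$ be a locally compact $\Gamma$-space. Take $\cG=Y\rtimes\Gamma$, $P=Y\times L$ and the trivial twist. By (iii) and Proposition~\ref{p:reduce}, $\g_L|_\Gamma$ acts as the identity on $\K_*(C_0(Y)\rtimes_r\Gamma)$. We conclude by ($\g4$).
\end{proof}

\end{document}
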